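\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}

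\begin{document}

\title[Rank estimates and Thompson's conjecture]
{Rank estimates for characters and an asymptotic form of Thompson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite special linear, special unitary, symplectic or special orthogonal group. Suppose the characteristic polynomial of $g\in G$ is squarefree with at most $k$ irreducible factors. We show that each element of $[G,G]$ of support at least $400(k+11)$ is a product of two conjugates of $g$. This gives a short proof of a theorem of Larsen, Taylor and Tiep, and removes their hypothesis on the degrees of the factors. The proof combines the Frobenius formula, restriction to an abelian unipotent subgroup, and linear algebra. It needs neither Deligne--Lusztig theory nor any earlier character bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

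Thompson's conjecture asks, in every finite non-abelian simple group, for a conjugacy class whose square is the whole group. Ellers and Gordeev \cite{EG} proved it for groups of Lie type over fields with more than $8$ elements, Larsen and Tiep \cite{LT,LT2} proved it for all sufficiently large groups, and the preprint \cite{LWZ} treats the remaining cases. This paper concerns an asymptotic form of the problem for classical groups, in which the class is prescribed and elements close to a scalar need not be covered.

Let $G$ be a finite classical group with natural module $V$. The \emph{support} $\supp(x)$ of $x\in G$ is the least rank of $x-c$, as $c$ ranges over the algebraic closure of the ground field. We prove the following.

\begin{thm}\label{main}
Let $k\geqslant1$ and $B(k)=400(k+11)$. Let $G$ be one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$, $\SO^\pm_{2n}(q)$, with $n$ and $q$ arbitrary. If the characteristic polynomial of $g\in G$ on the natural module is a product of at most $k$ pairwise distinct irreducible polynomials, then every $x\in[G,G]$ with $\supp(x)\geqslant B(k)$ lies in $g^G\cdot g^G$.
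\end{thm}

This contains the main theorem of Larsen, Taylor and Tiep \cite[Theorem~1.1]{LTT}, which extended \cite[Theorem~7.8]{LT}. For $\Sp$ and $\SO$ that theorem also requires the factors to have pairwise distinct degrees. We do not reprove the other results of \cite{LTT}, such as the pointwise character bounds or the variant allowing $\pm1$ as a double eigenvalue.

The proof in \cite{LTT} uses Lusztig's classification of characters, a Murnaghan--Nakayama rule for symbols, a count of characters of bounded degree, and the uniform character bound \cite[Theorem~5.5]{LT}. Sheinfeld \cite{Sh} recently treated related classes in $\GL_n(q)$, using Green's parametrization and the same uniform bound. Matrix methods of Lev \cite{Lev} and Nielsen cover all non-scalar elements for several families of cyclic classes in linear and symplectic groups; see \cite[\S2]{LWZ} for an account. Those families exclude, for instance, irreducible characteristic polynomials. We use none of these results. Apart from basic character theory and standard facts on classical groups, the only theorem we quote is Warning's lower bound for the number of zeros of a polynomial system.

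\smallskip
By the Frobenius formula, $x\in g^G\cdot g^G$ exactly when
\begin{equation}\label{frob}
\sum_{\chi\in\Irr(G)}\frac{\chi(g)^2\chi(x^{-1})}{\chi(1)}\neq0 .
\end{equation}
We never estimate an individual value $\chi(g)$. Instead we restrict $\chi$ to an abelian unipotent subgroup $U$, whose linear characters have a rank, as matrices do. Let $p_r(\chi)$ be the proportion of $\chi|_U$ that has rank $r$, and let $Q$ be the order of the field of scalars of $V$. The theorem follows at once from two inequalities. The first (Theorem~\ref{ratio}) is
\[
\frac{\abs{\chi(x)}}{\chi(1)}\leqslant 15\sum_{r\geqslant1}p_r(\chi)Q^{-\tau r}
\qquad\text{if }\chi(1)>1,\ \tau\geqslant4,\ \supp(x)\geqslant200\tau .
\]
It holds because a $U$-eigenspace contributes to the trace of $x$ only if its character agrees on $u$ and $xux^{-1}$ whenever both lie in $U$. The second (Theorem~\ref{mean}) is
\[
\sum_{\chi\in\Irr(G)}\abs{\chi(g)}^2\sum_{r\geqslant0}p_r(\chi)Q^{-2r}\leqslant4^kQ^{15}.
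\]
Here the left side is at most $\abs{\bC_G(g)}$ times the probability that a random perturbation of $g$ of rank at most $2$ is conjugate to $g$. We bound this probability by counting conjugating matrices.

Several of the underlying ideas are known. Rank with respect to $U$ is due to Howe \cite{Ho}. Gurevich and Howe \cite{GH1,GH2} developed it for finite groups and related it to character ratios at transvections. Restriction to unipotent subgroups is also used in Gluck's bounds \cite{Gl}, and the use of probabilistic estimates to bound characters is a theme of \cite{LT}. In \S\ref{sec:mean} we use the idea of displacement rank \cite{KKM}, the Kronecker--Brunovsk\'y normal form \cite{Br}, and a rigidity argument in the spirit of Levelt's theorem \cite[Theorem~3.5]{BH}.

\section{Unipotent subgroups and rank}\label{sec:rank}

Let $G$ be as in Theorem~\ref{main}. The groups $\SO_{2n+1}(q)$ with $q$ even are set aside until \S\ref{sec:final}. For $q$ even, $\SO^\pm_{2n}(q)$ may be read as either $\Omega^\pm_{2n}(q)$ or $\GO^\pm_{2n}(q)$. The module $V$ is a vector space over $K=\FF_{q^2}$ if $G$ is unitary, and over $K=\FF_q$ otherwise. We put
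\[
Q=\abs K,\qquad N=\dim V,\qquad m=\lfloor N/2\rfloor-2,
\]
and assume $N\geqslant20$. Then $[G,G]$ is quasisimple, of index at most $2$ in $G$. For this and other standard facts on classical groups see \cite{Ta}. We write $\bP$ and $\bE$ for probability and expectation.

\subsection{Singular pairs}
In the \emph{linear case} $G=\SL(V)$, let $V'$ be the dual module and put $\langle z,w\rangle=w(z)$. In the remaining \emph{form case}, let $V'=V$ and let $\langle\,,\rangle$ be the invariant nondegenerate form. It is linear in the first variable and satisfies $\langle b,a\rangle=\eps\overline{\langle a,b\rangle}$, where $\eps=-1$ for $\Sp$, $\eps=1$ otherwise, and the bar is trivial unless $G$ is unitary. A subspace is \emph{totally singular} if this form, and the quadratic form when there is one, vanish on it.

A pair of subspaces $Y\leqslant V$, $Y'\leqslant V'$ is \emph{singular} if
\begin{itemize}
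\item $\langle Y,Y'\rangle=0$, in the linear case;
\item $Y=Y'$ is totally singular, in the form case.
\end{itemize}
It is \emph{full} if in addition $\dim Y=\dim Y'=m$. Any singular pair with both dimensions at most $m$ is contained in a full pair. The group $G$ is transitive on full pairs, and the stabiliser of a full pair $(W,W')$ induces $\GL(W)\times\GL(W')$ in the linear case and $\GL(W)$ in the form case. These facts follow from Witt's theorem. The determinant, spinor norm or Dickson invariant can be corrected on a complement of dimension $N-2m\geqslant4$.

For a singular pair $(Y,Y')$ and $v\in Y$, $w\in Y'$, define the transvection, respectively Siegel transformation, $\beta(v,w)\in[G,G]$ by
\begin{equation}\label{beta}
\beta(v,w)z=\begin{cases}
z+\langle z,w\rangle v&\text{in the linear case},\\
z+\langle z,w\rangle v-\eps\langle z,v\rangle w&\text{in the form case}.
\end{cases}
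\end{equation}
These elements generate an abelian group $U(Y,Y')$, and $\beta$ is a homomorphism in each variable. Moreover $\beta(cv,w)=\beta(v,\bar cw)$ for $c\in K$, and $a\beta(v,w)a^{-1}=\beta(av,aw)$ for $a\in G$.

\subsection{Rank}
Let $(W,W')$ be a full pair and $U=U(W,W')$. For $\lambda\in\Irr(U)$, the left and right kernels of the pairing $(v,w)\mapsto\lambda(\beta(v,w))$ on $W\times W'$ are $K$-subspaces of the same codimension $r$. We call $r$ the \emph{rank} of $\lambda$. Only the trivial character has rank $0$. Averaging first over $w$ gives
\begin{equation}\label{bias}
\bE_{v\in W,\,w\in W'}\,\lambda(\beta(v,w))=Q^{-r}.
\end{equation}

Let $\chi\in\Irr(G)$ be afforded by a unitary representation $\cH$, with decomposition $\cH=\bigoplus_\lambda\cH_\lambda$ into $U$-eigenspaces. We regard $\lambda$ as a random element of $\Irr(U)$, chosen with probability $\dim\cH_\lambda/\chi(1)$. Thus $\chi(u)/\chi(1)=\bE\,\lambda(u)$ for $u\in U$. Set
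\[
p_r=p_r(\chi)=\bP[\lambda\text{ has rank }r].
\]
These numbers do not depend on the full pair. If $\chi(1)>1$ then $p_0<1$, because the normal closure of $U$ is $[G,G]$.

\section{A character bound for elements of large support}\label{sec:ratio}

\begin{thm}\label{ratio}
Let $\tau\geqslant4$ be an integer and let $x\in G$ have support at least $200\tau$. Then every $\chi\in\Irr(G)$ with $\chi(1)>1$ satisfies
\[
\frac{\abs{\chi(x)}}{\chi(1)}\leqslant15\sum_{r\geqslant1}p_r(\chi)Q^{-\tau r}.
\]
\end{thm}

We fix $\tau$, $x$ and $\chi$ for this section, and put
\[
t=10\tau,\qquad \ell=\lceil m/5\rceil,\qquad \eta=3\sum_{r\geqslant1}p_rQ^{-\tau r}.
\]
Since $N\geqslant\supp(x)\geqslant20t$, we have $t\leqslant\ell$ and $2t+2\ell<m$. The first lemma says that a character of positive rank rarely takes prescribed values.

\begin{lem}\label{equations}
Let $(Y,Y')$ be a singular pair contained in a full pair $(W,W')$, with $\dim Y+t<m$. Let $X\leqslant Y'$ have dimension $\ell$, and let $v_1,\dots,v_t\in W$ be linearly independent modulo $Y$. Then, for any elements $u_{i,w}\in U(Y,Y')$,
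\[
\bP\bigl[\lambda(\beta(v_i,w))=\lambda(u_{i,w})\text{ for all }i\leqslant t,\ w\in X\bigr]\leqslant p_0+\eta .
\]
\end{lem}

\begin{proof}
The distribution of $\lambda$ is invariant under the stabiliser $L$ of $(W,W')$ in $G$. So it is enough to fix $\lambda$ of rank $r\geqslant1$, choose $\sigma\in L$ uniformly, and show that the equations
\begin{equation}\label{system}
\lambda(\beta(\sigma v_i,\sigma w))=\lambda(\sigma u_{i,w}\sigma^{-1})\qquad(i\leqslant t,\ w\in X)
\end{equation}
hold with probability at most $3Q^{-\tau r}$. Let $J\leqslant W'$ be the right kernel for $\lambda$, let $d$ be the dimension of the image of $\sigma X$ in $W'/J\cong K^r$, and let $e=\lfloor r/10\rfloor$.

There are at most $Q^{er}$ subspaces of dimension $e$ in $W'/J$. The uniformly random $\ell$-space $\sigma X$ maps into a given one with probability at most $Q^{-(r-e)\ell}$. As $r\leqslant m\leqslant5\ell$, we have $er\leqslant r\ell/2$, and hence
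\[
\bP[d\leqslant e]\leqslant Q^{er-(r-e)\ell}\leqslant Q^{-2r\ell/5}\leqslant Q^{-\tau r}.
\]

Now condition on the restrictions of $\sigma$ to $Y$ and $Y'$, and suppose $d>e$. This fixes $\sigma|_X$ and the right sides of \eqref{system}. The homomorphism $v\mapsto\lambda(\beta(v,\cdot))|_{\sigma X}$ on $W$ has image of order $Q^d$. So if the $\sigma v_i$ were independent uniform elements of $W$, then \eqref{system} would have probability at most $Q^{-td}\leqslant Q^{-\tau r}$. In fact they are such elements, conditioned on being linearly independent modulo $\sigma Y$. That event has probability at least $1-\sum_{j\geqslant2}Q^{-j}\geqslant\frac12$. The conditional probability of \eqref{system} is therefore at most $2Q^{-\tau r}$.
\end{proof}

Next we use irreducibility to dispose of the term $p_0$.

\begin{lem}\label{fixed}
We have $p_0\leqslant4\eta$.
\end{lem}

\begin{proof}
Call a singular pair \emph{large} if both its dimensions are $t+\ell$. If $(Y_1,Y_1')$ is large, then the fixed space of $U(Y_1,Y_1')$ on $\cH$ has dimension at most $(p_0+\eta)\chi(1)$. This is Lemma~\ref{equations} with all $u_{i,w}=1$, $X=Y'\leqslant Y_1'$ and $v_i\in Y_1$, where $Y=0$ in the linear case.

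For a full pair $(W_i,W_i')$, let $F_i\leqslant\cH$ be the fixed space of $U(W_i,W_i')$. It has dimension $p_0\chi(1)$. If two full pairs contain a common large pair, the sum of their fixed spaces has dimension at most $(p_0+\eta)\chi(1)$. Their intersection thus has codimension at most $\eta\chi(1)$ in each.

Let $(W_1,W_1')$ and $(W_2,W_2')$ be any two full pairs. Choose a large pair $(Y_1,Y_1')$ in the first. As $m\geqslant2(t+\ell)$, the second contains a large pair $(Y_2,Y_2')$ with $Y_2\perp Y_1'$ and $Y_2'\perp Y_1$. Then $(Y_1+Y_2,Y_1'+Y_2')$ is singular, and lies in a full pair $(W_3,W_3')$. Intersecting $F_1\cap F_3$ and $F_2\cap F_3$ inside $F_3$ gives
\[
\dim(F_1\cap F_2)\geqslant(p_0-2\eta)\chi(1).
\]
Let $P$ be the orthogonal projection onto $F_1$. For each $a\in G$ we deduce
\[
\tr(PaPa^{-1})\geqslant\dim(F_1\cap aF_1)\geqslant(p_0-2\eta)\chi(1).
\]
By Schur's lemma the average of $aPa^{-1}$ over $G$ is the scalar $p_0$. Hence $p_0^2\geqslant p_0-2\eta$, that is, $p_0(1-p_0)\leqslant2\eta$. Since $\tau\geqslant4$, we have $\eta\leqslant(1-p_0)/4$. As $p_0<1$, it follows that $p_0\leqslant\frac12$, and then that $p_0\leqslant4\eta$.
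\end{proof}

To adapt $U$ to $x$ we use Warning's theorem \cite[Theorem~6.11]{LN}: if polynomials in $n$ variables over $\FF_q$, with degrees summing to $d$, have a common zero in $\FF_q^n$, then they have at least $q^{n-d}$ common zeros there.

\begin{lem}\label{adapt}
There are $v_1,\dots,v_t\in V$ and an $\ell$-dimensional subspace $X_0\leqslant V'$ such that $D=\Span(v_1,xv_1,\dots,v_t,xv_t)$ has dimension $2t$ and, with $D'=X_0+xX_0$, the following holds. In the linear case $(D,D')$ is singular. In the form case $D+D'$ is totally singular and $D\cap D'=0$.
\end{lem}

\begin{proof}
(a) Consider the form case. If $Z\leqslant V$ has codimension at most $c$, then
\begin{equation}\label{warning}
\#\{v\mid\Span(v,xv)\text{ is a totally singular subspace of }Z\}\geqslant Q^{N-2c-4}.
\end{equation}
Indeed, we need $v\in Z\cap x^{-1}Z$ to be singular with $\langle xv,v\rangle=0$. This amounts to at most two homogeneous quadratic equations over $\FF_q$, or three in the unitary case, where $Q=q^2$. So Warning's theorem applies.

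Let $s=\supp(x)$. Suppose $i<t$ and that $v_1,xv_1,\dots,v_i,xv_i$ span a totally singular space $D_i$ of dimension $2i$. Taking $Z=D_i^\perp$ in \eqref{warning} gives at least $Q^{N-4i-4}$ candidates for $v_{i+1}$. A candidate $v$ fails only if $v\in D_i$ or $(x-b)v\in D_i$ for some $b\in K$. At most $Q^{2i}+Q^{N-s+2i+1}\leqslant Q^{N-s+2i+2}$ vectors do so. Since $s>6i+6$, some candidate succeeds. This constructs $D$.

Let $Z_0$ be a complement to $D$ in $D^\perp$; it has codimension $4t$ in $V$. We choose a basis $w_1,\dots,w_\ell$ of $X_0$ one vector at a time. Given $w_1,\dots,w_j$ with $j<\ell$, apply \eqref{warning} to $Z=Z_0\cap\{w_1,xw_1,\dots,w_j,xw_j\}^\perp$. There are at least $Q^{N-8t-4j-4}$ candidates. This exceeds $Q^j$, because $8t\leqslant2N/5$ and $5j<N/2$. So one of them lies outside $\Span(w_1,\dots,w_j)$. The resulting $D'$ is a totally singular subspace of $Z_0$.

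\smallskip
(b) In the linear case choose the $v_i$ in the same way, with every vector a candidate. For $X_0$ take any $\ell$-dimensional subspace of $D^\perp\cap x^{-1}D^\perp\leqslant V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
By Lemma~\ref{adapt} there is a full pair $(W,W')$ with $D\leqslant W$ and $D'\leqslant W'$. Let $U=U(W,W')$ and let $P_\lambda$ be the orthogonal projection onto $\cH_\lambda$. Then
\[
\chi(x)=\sum_\lambda\tr(P_\lambda xP_\lambda),\qquad\abs{\tr(P_\lambda xP_\lambda)}\leqslant\dim\cH_\lambda .
\]
If both $u$ and $u'=xux^{-1}$ lie in $U$, the relation $xu=u'x$ gives
\[
\lambda(u)P_\lambda xP_\lambda=\lambda(u')P_\lambda xP_\lambda .
\]
So the term indexed by $\lambda$ vanishes unless $\lambda(u)=\lambda(u')$. Taking $u=\beta(v_i,w)$ with $w\in X_0$, we obtain
\[
\frac{\abs{\chi(x)}}{\chi(1)}\leqslant\bP\bigl[\lambda(\beta(xv_i,xw))=\lambda(\beta(v_i,w))\text{ for all }i\leqslant t,\ w\in X_0\bigr].
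\]
Apply Lemma~\ref{equations} to the vectors $xv_i$ and the space $X=xX_0$. In the linear case take $Y=\Span(v_1,\dots,v_t)$ and $Y'=D'$, and in the form case take $Y=Y'=\Span(v_1,\dots,v_t)+D'$. The probability is at most $p_0+\eta$, which is at most $5\eta$ by Lemma~\ref{fixed}.
\end{proof}

\section{A mean square bound at regular semisimple elements}\label{sec:mean}

\begin{thm}\label{mean}
If the characteristic polynomial of $g\in G$ is squarefree with at most $k$ irreducible factors, then
\[
\Sigma(g):=\sum_{\chi\in\Irr(G)}\abs{\chi(g)}^2\sum_{r\geqslant0}p_r(\chi)Q^{-2r}\leqslant4^kQ^{15}.
\]
\end{thm}

Put $R=K[g]$. This is a product of at most $k$ fields, and $V$ is a free $R$-module of rank one. In particular $V$ has at most $2^k$ submodules, and each is determined by the characteristic polynomial of $g$ on it.

For $y\in G$, Schur's lemma gives $\chi(g)\chi(y)/\chi(1)=\bE_{y'\in y^G}\,\chi(gy')$. By column orthogonality,
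\begin{equation}\label{Phi}
\Phi(y):=\sum_{\chi\in\Irr(G)}\abs{\chi(g)}^2\frac{\chi(y)}{\chi(1)}
=\abs{\bC_G(g)}\cdot\bP_{y'\in y^G}\bigl[gy'\in g^G\bigr].
\end{equation}
Let $v,v'\in W$ and $w,w'\in W'$ be independent and uniform. Then \eqref{bias} yields
\begin{equation}\label{average}
\Sigma(g)=\bE\,\Phi\bigl(\beta(v,w)\beta(v',w')\bigr)
\qquad\text{and}\qquad
\Sigma(g)\leqslant\bE\,\Phi\bigl(\beta(v,w)\bigr).
\end{equation}
We use the equality in the linear case and the inequality in the form case.

\subsection{Linear groups}

\begin{lem}\label{displacement}
For $j\geqslant1$, at most $2^kq^{2jN}$ elements $h\in\End(V)$ are such that $gh-hg$ has rank at most $j$.
\end{lem}

\begin{proof}
Write $gh-hg=\sum_{i\leqslant j}v_i\otimes w_i$, with $\mathbf v=(v_i)\in V^j$ and $\mathbf w=(w_i)\in(V')^j$. Since $\tr(a(gh-hg))=0$ for all $a\in R$, the functional $\mathbf w$ annihilates $R\mathbf v$. Given $\mathbf v$, this leaves $q^{jN}/\abs{R\mathbf v}$ choices for $\mathbf w$. If the $V_i$ are the irreducible summands of $V$, then
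\[
\sum_{\mathbf v\in V^j}\frac1{\abs{R\mathbf v}}=\prod_i\Bigl(1+\frac{\abs{V_i}^j-1}{\abs{V_i}}\Bigr)\leqslant2^kq^{(j-1)N}.
\]
Finally, $gh-hg$ determines $h$ up to an element of $R$, and $\abs R=q^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean} in the linear case]
Let $y=\beta(v,w)\beta(v',w')=1+v\otimes w+v'\otimes w'$. If $v,v'$ span a space of dimension $d$, then $y=1$ with conditional probability $q^{-dm}$. Summing over $d=0,1,2$ gives $\bP[y=1]\leqslant(q+3)q^{-2m}\leqslant q^{8-N}$. Also $\Phi(1)=\abs{\bC_G(g)}\leqslant q^N$.

Suppose $y-1$ has rank $j\in\{1,2\}$. The class $y^G$ consists of all $1+\sum_{i\leqslant j}v_i\otimes w_i$, where the $v_i$ are linearly independent, the $w_i$ are linearly independent, and every $w_{i'}$ annihilates every $v_i$. Hence
\[
\abs{y^G}=\frac1{\abs{\GL_j(q)}}\prod_{i=0}^{j-1}(q^N-q^i)(q^{N-j}-q^i)\geqslant q^{2jN-10}.
\]
By \eqref{Phi}, $\abs{y^G}\Phi(y)$ is the number of $h\in G$ with $h^{-1}gh=gy'$ for some $y'\in y^G$. For such $h$, the map $gh-hg=hg(y'-1)$ has rank $j$. Lemma~\ref{displacement} gives $\Phi(y)\leqslant2^kq^{10}$. By \eqref{average}, $\Sigma(g)\leqslant q^8+2^kq^{10}\leqslant4^kq^{15}$.
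\end{proof}

\subsection{Unitary, symplectic and orthogonal groups}
Until the end of the proof of Proposition~\ref{count}, $V$ may be any nondegenerate Hermitian or symplectic space, or orthogonal space of odd characteristic, of any dimension $N$. We let $I$ be its full isometry group. The element $g\in I$ has squarefree characteristic polynomial with at most $k$ irreducible factors.

Give $\VV=V\oplus V$ the form $\langle(a,b),(a',b')\rangle=\langle a,a'\rangle-\langle b,b'\rangle$. Let $\gamma=g\oplus g$, let $C$ be the centraliser of $\gamma$ in the isometry group of $\VV$, and let $T=\bC_I(g)$. Write $V$ as an orthogonal sum of at most $k$ minimal nondegenerate $g$-invariant subspaces $V_i$. By the standard description of semisimple centralisers \cite{Wa}, $T=\prod T_i$ and $C=\prod C_i$, where $(T_i,C_i)$ is one of
\[
(\GU_1(c),\GU_2(c)),\qquad(\GL_1(c),\GL_2(c)),\qquad(\GO_1(q),\GO_2^+(q)).
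\]
In the first two cases $c=\abs{V_i}^{1/2}$ and $\abs{C_i}/\abs{T_i}=c^3-c$. In the third, $V_i$ is a line and $\abs{C_i}/\abs{T_i}=q-1$. Therefore
\begin{equation}\label{orders}
\abs T\leqslant2^k\abs V^{1/2},\qquad\abs C/\abs T\leqslant\abs V^{3/2}.
\end{equation}

We need the following case of the Kronecker--Brunovsk\'y normal form.

\begin{lem}\label{chains}
Let $S\leqslant V$ have codimension $2$ and contain no nonzero $g$-invariant subspace. There are integers $l_1\geqslant l_2\geqslant1$ with $l_1+l_2=N$, and vectors $a_1,a_2$, such that the $g^ia_j$ with $0\leqslant i<l_j$ form a basis of $V$, and $g^ia_j\in S$ for $0\leqslant i<l_j-1$. Given $a_1$, there are at least $Q^{l_1-l_2}$ choices for $a_2$.
\end{lem}

\begin{proof}
Put $S_0=V$ and $S_{i+1}=S\cap g^{-1}S_i$. This sequence decreases to an invariant subspace of $S$, hence to $0$. The map $g$ induces injections $S_{i+1}/S_{i+2}\to S_i/S_{i+1}$. So, for suitable $l_1$ and $l_2$, the dimension of $S_i/S_{i+1}$ is $2$ for $i<l_2$, is $1$ for $l_2\leqslant i<l_1$, and is $0$ afterwards. Choose $0\neq a_1\in S_{l_1-1}$. Then choose $a_2\in S_{l_2-1}$ so that $g^{l_1-l_2}a_1$ and $a_2$ give a basis of $S_{l_2-1}/S_{l_2}$. Applying powers of $g$ gives bases of all the quotients. We may change $a_2$ by any element of $S_{l_2}$, which has dimension $l_1-l_2$.
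\end{proof}

If $\langle v,v\rangle=\langle v,w\rangle=\langle w,w\rangle=0$, then the second formula in \eqref{beta} defines an element $\beta(v,w)\in I$. Call such a pair $(v,w)$ \emph{admissible} if $g\beta(v,w)$ is conjugate to $g$ in $I$.

\begin{prop}\label{count}
There are at most $2^kQ^9\abs V^{3/2}$ admissible pairs.
\end{prop}

\begin{proof}
(a) We first show that at most $Q^9\abs V^{3/2}$ admissible pairs generate $V$ as an $R$-module. At most $(Q+1)\abs V$ pairs are linearly dependent, so let $(v,w)$ be an independent admissible generating pair. Put $y=\beta(v,w)$. The image of $y-1$ is $\Span(v,w)$, so $y$ arises from at most $Q^4$ pairs. The kernel of $y-1$ is $S=\{v,w\}^\perp$. It contains no nonzero invariant subspace, since $v,w$ generate $V$. Take $l_j$ and $a_j$ from Lemma~\ref{chains}, and put $\delta=l_1-l_2$.

There are $\abs T$ elements $h\in I$ with $h^{-1}gh=gy$. For any of them, $gha=hga$ holds precisely when $a\in S$. Set $z_j=(a_j,ha_j)\in\VV$. Then the vectors $\gamma^iz_j$ with $0\leqslant i<l_j$ form a basis of the graph
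\[
\Gamma=\{(a,ha)\mid a\in V\}.
\]
So $\delta,z_1,z_2$ determine $h$, and hence $y$. As $h$ is an isometry, $\Gamma=\Gamma^\perp$.

The submodule $Z=Rz_1+Rz_2$ contains $\Gamma$, so $Z^\perp$ is a $\gamma$-invariant subspace of $\Gamma$. Its projection to the first summand is a $g$-invariant subspace on which $gh=hg$. This projection lies in $S$ and so is zero. Hence $Z=\VV$. As $\abs{\VV}=\abs R^2$, the pair $(z_1,z_2)$ is an $R$-basis of $\VV$. Two $R$-bases with the same sequences
\[
\Delta_{ij}(n)=\langle\gamma^nz_i,z_j\rangle\qquad(n\in\ZZ)
\]
differ by an element of $C$.

We claim that, given $\delta$, there are at most $Q^{3+\delta/2}$ possibilities for these sequences. Each satisfies the linear recurrence given by the characteristic polynomial of $g$, so it is determined by any $N$ consecutive terms. Since $\Gamma=\Gamma^\perp$, we have
\[
\Delta_{ij}(n)=0\qquad\text{for }-l_j<n<l_i .
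\]
Thus $\Delta_{11}$ and $\Delta_{12}$ each have at least $N-1$ consecutive zeros in known positions, which leaves at most $Q$ choices for each. The relation $\Delta_{ji}(-n)=\eps\overline{\Delta_{ij}(n)}$ determines $\Delta_{21}$. It also shows that $\Delta_{22}$ is determined by its terms with $l_2\leqslant n\leqslant N/2$, and there are at most $\delta/2+1$ of these. The claim follows.

So for given $\delta$ there are at most $Q^{3+\delta/2}\abs C$ pairs $(z_1,z_2)$. Each $y$ gives at least $Q^\delta\abs T$ of them, by varying $a_2$ and $h$. Since $\delta\equiv N\pmod2$, \eqref{orders} bounds the number of elements $y$ by
\[
\sum_\delta Q^{3-\delta/2}\,\frac{\abs C}{\abs T}\leqslant2Q^3\abs V^{3/2}.
\]
The number of admissible generating pairs is thus at most $2Q^7\abs V^{3/2}+(Q+1)\abs V\leqslant Q^9\abs V^{3/2}$.

\smallskip
(b) Now fix one of the at most $2^k$ submodules $A\leqslant V$, and consider an admissible pair $(v,w)$ generating $A$. Write $h^{-1}gh=gy$ with $y=\beta(v,w)$ and $h\in I$. Since $y$ stabilises $A$ and acts trivially on $V/A$, the subspace $hA$ is $g$-invariant, and $g$ has the same characteristic polynomial on $V/hA$ as on $V/A$. Hence $hA=A$.

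Therefore $g$, $y$ and $h$ all act on the nondegenerate space $V_0=A/(A\cap A^\perp)$, and the image of $(v,w)$ in $V_0^2$ is an admissible generating pair. By (a), the number of admissible pairs generating $A$ is at most
\[
Q^9\abs{V_0}^{3/2}\abs{A\cap A^\perp}^2\leqslant Q^9\abs V^{3/2},
\]
because $\abs{V_0}\,\abs{A\cap A^\perp}^2\leqslant\abs A\,\abs{A^\perp}=\abs V$. Summing over $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean} in the form case]
Let $I\geqslant G$ be the isometry group of $\langle\,,\rangle$; this is a symplectic group if $G$ is orthogonal and $q$ is even. By \eqref{Phi} and \eqref{orders}, $\Phi\leqslant\abs{\bC_G(g)}\leqslant2^kQ^{N/2}$. A random pair $(v,w)\in W^2$ is linearly dependent with probability at most $Q^{2-m}$. So dependent pairs contribute at most $2^kQ^5$ to $\bE\,\Phi(\beta(v,w))$.

The independent pairs in $V^2$ that span a totally singular plane form a single $G$-orbit. This orbit has at least $Q^{N-2}\cdot Q^{N-3}$ elements, since a nondegenerate space of dimension $d\geqslant3$ has at least $Q^{d-2}$ nonzero singular vectors; apply this to $V$ and then to $v^\perp/Kv$. For a pair in this orbit, \eqref{Phi} and Proposition~\ref{count} give
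\[
\Phi(\beta(v,w))\leqslant2^kQ^{N/2}\cdot\frac{2^kQ^{9+3N/2}}{Q^{2N-5}}=4^kQ^{14}.
\]
By \eqref{average}, $\Sigma(g)\leqslant2^kQ^5+4^kQ^{14}\leqslant4^kQ^{15}$.
\end{proof}

\section{Application to Thompson's conjecture}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\tau=2k+21$, so that $B(k)>200\tau$. If $G=\SO_{2n+1}(q)$ with $q$ even, pass to the quotient of $V$ by its one-dimensional radical. This identifies $G$ with $\Sp_{2n}(q)$, removes one linear factor from the characteristic polynomial of $g$, and lowers supports by at most $1$. We may therefore assume that $G$ is as in \S\ref{sec:rank} and that $N\geqslant\supp(x)\geqslant200\tau$.

Since $\abs{G/[G,G]}\leqslant2$ and $x\in[G,G]$, each linear character contributes $1$ to the sum in \eqref{frob}. For $r\geqslant1$ we have $Q^{-\tau r}\leqslant Q^{2-\tau}Q^{-2r}$. Theorems~\ref{ratio} and~\ref{mean} now give
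\[
\sum_{\chi(1)>1}\frac{\abs{\chi(g)}^2\abs{\chi(x)}}{\chi(1)}
\leqslant15\,Q^{2-\tau}\,\Sigma(g)
\leqslant15\cdot4^kQ^{-2k-4}\leqslant\frac{15}{16}.
\]
Hence the sum in \eqref{frob} is nonzero, and $x\in g^G\cdot g^G$.
\end{proof}

\begin{rem}
{\em Suppose $g_1$ and $g_2$ both satisfy the hypothesis on $g$. Using $2\abs{\chi(g_1)\chi(g_2)}\leqslant\abs{\chi(g_1)}^2+\abs{\chi(g_2)}^2$, the same proof shows that $g_1^G\cdot g_2^G$ contains every element of the coset $g_1g_2[G,G]$ of support at least $B(k)$.}
\end{rem}

\end{document}
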